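# Compatibility of fundamental matrices: when triples suffice, and the equations for n views

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bråtelund and Rydell proved that a complete set of fundamental matrices is compatible if every quadruple of views is, and that triples do not suffice for four views. We show that triples do suffice for five or more views in general position. We determine exactly when they suffice, and find one exceptional system, which comes from the dual Fano matroid. In the remaining cases we replace the known quadruple conditions by a single identity of degree seven, the least possible degree. We determine the prime ideal of the variety of n-view fundamental matrices for every n. Finally, we show that the viewing graph variety requires equations of exponential degree and has an NP-hard membership problem.

## 1. Introduction

We work over $K=\mathbb R$ or $\mathbb C$ and write $\sim$ for equality up to a nonzero scalar. A *camera* is a $3\times4$ matrix of rank 3, and its *centre* is its kernel. The fundamental matrix $\psi(P,P')$ is defined by

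$$x^T\psi(P,P')\,y=\det\begin{bmatrix}P&x&0\\P'&0&y\end{bmatrix}.$$

A *system* on $n\ge3$ views is a family of rank-two $3\times3$ matrices $F_{ij}=F_{ji}^T$, $i\ne j$. It is *compatible* if there are cameras with $F_{ij}\sim\psi(P_i,P_j)$. The *epipoles* in image $i$ are the points $e_i^j=\ker F_{ji}\in\mathbb P^2$.

A triple of views is *proper* if its two epipoles are distinct in each of its three images. It is *flat* if they coincide in each. If all triples of a system are compatible, the system satisfies:

**(T)** Every triple is proper or flat, and $(e_i^k)^TF_{ij}\,e_j^k=0$ for all distinct $i,j,k$.

### Previously known results

- A proper triple is compatible if and only if it satisfies (T) [HZ, §15.4].
- Bråtelund and Rydell [BR] proved that a system is compatible if all its quadruples are, and showed by example that triples do not suffice for $n=4$. They proved that triples suffice for the epipole patterns of collinear cameras, and of four cameras with three collinear. For the other quadruples they gave separate equations in the coplanar and non-coplanar cases. The non-coplanar equation has degree 6 in the matrices and degree 12 in the epipoles. Connelly and Rydell [CR] gave geometric versions of these conditions, with the same case distinction.
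- The *n-view matrix* $\mathbf F=(\psi(P_i,P_j))_{i,j}$ has rank at most 6 [S+]. Kasten et al. [K+] characterized these matrices, for non-collinear cameras, by rank and eigenvalue conditions. In [BR] the eigenvalue condition is removed for generic epipoles.
- The *viewing graph variety* $V_n\subset(\mathbb P^8)^{\binom n2}$ is the Zariski closure of the compatible systems. Describing it was posed as an open problem in [BR]. Duff, Korotynskiy, Leykin and Pajdla [DKLP] found the ideal of $V_3$, with a computer-assisted proof. It has generators in degrees 3, 4, 5 and 7. Their Problem 1 asks for set-theoretic equations for all viewing graphs.

### New results

Consider the following condition.

**(S)** For all $i\neq j$, the epipoles in image $i$ are not contained in the union of two lines through $e_i^j$.

For actual cameras, (S) says that the centres are not covered by two planes through a line joining two centres.

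**Theorem 1.**

(a) *Every system satisfying (T) and (S) is compatible, with exactly one exception up to relabelling, scaling and changes of image coordinates. The exception has seven views, and in each image its epipoles are the six vertices of a complete quadrilateral.*

(b) *Suppose a compatible system violates (S), and no line contains $n-1$ of its centres. Then there is an incompatible system with the same epipoles, all of whose triples are compatible.*

In particular, **if $n\ge5$ and no three epipoles in any image are collinear, the classical triple equations alone characterize compatibility.** If a line contains $n-1$ centres, triples suffice by the results of [BR] above. So Theorem 1 decides, for the epipoles of every camera configuration, whether quadruple conditions are needed.

When they are needed, one identity covers all cases.

**Theorem 2.** *Suppose a system satisfies (T) and has a proper triple. It is compatible if and only if, for all distinct $i,j,k,l$ and all $x,z\in K^3$,*

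$$(F_{ik}x\times F_{il}y)^T\,F_{ij}\,(F_{jk}x\times F_{jl}y)=0,\qquad\text{where } y=F_{lk}x\times z. \tag{1}$$

*These equations are multihomogeneous of total degree 7 in the matrix entries. For $n=4$ they cannot be replaced by equations of lower degree.*

The last two theorems are over $\mathbb C$. Let $X_n$ be the Zariski closure of the set of n-view matrices, in the space of symmetric $3n\times3n$ matrices $\mathbf F$ with zero $3\times3$ diagonal blocks. For tuples $A,B$ of indices in $\{1,\dots,3n\}$, let $\mathbf F_{A,B}$ be the corresponding submatrix. A subscript $i$ or $j$ stands for the three indices of that view.

**Theorem 3.** *For every $n$, the prime ideal of $X_n$ is generated by the $7\times7$ minors of $\mathbf F$ and the polynomials*

$$\Phi_{ij}^{A,B}=\det\begin{bmatrix}F_{ij}&\mathbf F_{i,B}\\ \mathbf F_{A,j}&\mathbf F_{A,B}\end{bmatrix}+(-1)^r\det\begin{bmatrix}F_{ij}&\mathbf F_{i,A}\\ \mathbf F_{B,j}&0\end{bmatrix},$$

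*where $i<j$ and $|A|=|B|=r\in\{0,1,2,3\}$. For $n\ge6$, every homogeneous generating set has elements of each degree $3,4,5,6,7$.*

For $n=3$, rescaling the cameras rescales the three matrices arbitrarily, so $X_3$ is the affine multicone over $V_3$. Thus Theorem 3 gives generators of the ideal computed in [DKLP], without computer calculation, and extends them to all $n$.

For larger $n$ the scales matter, and the scale-free variety $V_n$ has no comparable description.

**Theorem 4.**

(a) *If $n=6m$ with $m\ge3$, there is a point outside $V_n$ whose restriction to any $n-1$ views lies in $V_{n-1}$.*

(b) *For $n\ge50$, every set of multihomogeneous polynomials with zero set $V_n$ contains one of total degree at least $2^{\lfloor (n-12)/38\rfloor}$.*

(c) *Deciding whether a tuple of rational matrices lies in $V_n$ is NP-hard, with $n$ part of the input.*

We do not give equations for $V_n$ when $n\ge4$. Theorem 4 shows that the problem of [BR, DKLP] has no solution of subexponential degree, even for complete graphs.

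## 2. Standard facts

Facts (F1)–(F3) are in [HZ, Chapters 9 and 15].

**(F1)** Every rank-two matrix is the fundamental matrix of a pair of cameras, unique up to scaling and $\mathrm{PGL}_4$. For cameras with distinct centres and $F\neq0$, we have $F\sim\psi(P,P')$ if and only if $(PX)^TFP'X=0$ for all $X$. The back-projected lines of $x$ and $y$ meet if and only if $x^T\psi(P,P')y=0$.

**(F2)** Giving $F_{ij}$ up to scale is equivalent to giving its two epipoles and a projectivity between the pencils of lines through them. The lines $e_i^jx$ and $e_j^iy$ correspond when $x^TF_{ij}y=0$. So under (T), the line $e_i^je_i^k$ corresponds to $e_j^ie_j^k$ whenever $ijk$ is proper.

**(F3)** A proper triple satisfying (T) is compatible.

**(F4)** Let $P_1,P_2,P_3$ have non-collinear centres and fundamental matrices $F_{ij}$. If a $3\times4$ matrix $P$ satisfies $(P_iX)^TF_{i3}PX=0$ for $i=1,2$ and all $X$, then $P$ is a multiple of $P_3$.

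To see (F4), note that for generic $X$ both $PX$ and $P_3X$ are annihilated by two independent linear forms, so they are proportional. A linear map that is pointwise proportional to a map of rank at least two is a multiple of it.

## 3. Proof of Theorem 1

For part (a), assume (T) and (S). We use basic matroid theory [O], and write small sets as strings.

### Step 1. A matroid

Suppose $e_1^2,e_1^3,e_1^4$ are linearly independent. The distinct lines $e_1^2e_1^3$ and $e_1^2e_1^4$ correspond to $e_2^1e_2^3$ and $e_2^1e_2^4$, which are therefore distinct. So the three epipoles of a quadruple are independent in all of its images or in none. In the first case, call the quadruple a *basis*. By (S), every pair of views lies in a basis.

We check the exchange axiom. Let $B,B'$ be bases, let $a\in B\setminus B'$, and choose $i\in B-a$. There is a basis $ixyz$ with $x,y,z\in B'$. This is clear if $i\in B'$. Otherwise pick $x\in B'$ and exchange $e_x^i$ into the basis of $K^3$ given by $B'-x$ in image $x$. Now for some $b\in\{x,y,z\}$, the point $e_i^b$ is off the line spanned by the two epipoles indexed by $B-a-i$. Then $B-a+b$ is a basis.

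We obtain a simple matroid $M$ of rank 4, whose contraction $M/i$ is represented by the epipoles in image $i$.

### Step 2. If M has a five-element circuit, the system is compatible

Let the circuit be $12345$, and choose a projective frame $c_1,\dots,c_5$ of $\mathbb P^3$. For $i\le5$ there is a camera $P_i$ with centre $c_i$ and $P_ic_j\sim e_i^j$ for the four other $j\le5$. The matrices $F_{ij}$ and $\psi(P_i,P_j)$ have the same epipoles, and their pencil projectivities agree on three lines. Hence $F_{ij}\sim\psi(P_i,P_j)$ for $i,j\le5$.

*The other centres.* For $p>5$, the back-projected lines of $e_1^p,\dots,e_5^p$ meet pairwise by (T). They are not coplanar, so they have a unique common point $c_p$.

The points $c_1,\dots,c_n$ are distinct. If $c_p=c_i$ with $i\le5<p$, then $ijp$ is flat for all other $j\le5$. The four epipoles $e_i^j$ then all equal $e_i^p$, which is absurd. If $c_p=c_q$ with distinct $p,q>5$, then $ipq$ is flat for all $i\le5$. Hence $e_p^1=\dots=e_p^5$, and again all $ijp$ are flat.

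Thus $P_ic_q\sim e_i^q$ for all $i\le5$ and $q\ne i$.

*The other cameras.* Fix $p>5$ and any camera $P$ with centre $c_p$. For $q\ne p$ put $x_q=Pc_q$ and $y_q=e_p^q$, as points of $\mathbb P^2$.

For $i\le5$, composing the pencil projectivities of $\psi(P,P_i)$ and $F_{ip}$ gives a projectivity $\phi_i$ from lines through $x_i$ to lines through $y_i$. For $q\ne i$, each of the equalities $x_q=x_i$ and $y_q=y_i$ is equivalent to flatness of $ipq$. When they fail, $\phi_i(x_ix_q)=y_iy_q$.

We claim that three of $x_1,\dots,x_5$, together with some $x_q$, form a projective frame. The points $x_1,\dots,x_5$ span the plane. At least four of them are distinct, because $c_p$ lies on at most one line joining two of $c_1,\dots,c_5$. Relabel so that $x_1x_2x_3$ is a triangle and $x_4$ is not one of its vertices.

If $x_4$ is on no side, the claim holds. Otherwise, say $x_4\in x_1x_2$. By (S), transported by $\phi_1$, some $x_q$ lies on neither $x_1x_2$ nor $x_1x_3$. It cannot lie on both $x_3x_2$ and $x_3x_4$. So it forms a frame with $x_1,x_2,x_3$ or with $x_1,x_4,x_3$.

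Relabel so that the frame is $x_1,x_2,x_3,x_q$. Since the $\phi_i$ are injective, $y_1,y_2,y_3,y_q$ is also a frame. Let $H$ be the projectivity taking the first frame to the second. It induces $\phi_i$ for $i=1,2,3$, since the two maps agree on three lines. So for every $r$, the points $Hx_r$ and $y_r$ are collinear with each of $y_1,y_2,y_3$. This forces $Hx_r=y_r$. Put $P_p=HP$.

Now $P_ic_j\sim e_i^j$ for all $i\neq j$. By (S), the pencil projectivities of $F_{ij}$ and $\psi(P_i,P_j)$ agree on at least three lines. Hence the system is compatible.

### Step 3. Otherwise M is the dual Fano matroid

Related results on matroids with only small circuits appear in [ML]. We argue directly.

Suppose $M$ has no five-element circuit. Given a basis $B=1234$, the *support* of $p\notin B$ is its fundamental circuit with $p$ removed. Supports have size 2 or 3. The following hold for every basis and every labelling of it.

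**(i)** *Every pair in $B$ is contained in a support.* Apply (S) to the complementary pair.

**(ii)** *If $p,q$ have supports $S,T$ with $S\cap T=\{s\}$, then $D=\{p,q\}\cup(S\triangle T)$ is a circuit.* The set $D-q$ lies in the basis $B-s+p$, so $D$ contains at most one circuit. By strong circuit elimination, every element of $D$ lies in a circuit contained in $D$. In particular, $123$ and $34$ cannot both be supports.

Suppose all supports have size 2. By (i) there are $p,q,r$ with supports $12,23,34$. With respect to the basis $1p34$, the supports of $q$ and $r$ are $1p3$ and $34$, contradicting (ii).

So some support has size 3, say $123$. By (ii), none of $14,24,34$ is a support. By (i), at least three of the four triples in $B$ are then supports. For any $a,b\in B$, one of $B-a$ and $B-b$ is a support, so $ab$ is not. As $B$ was arbitrary, $M$ has no three collinear points.

**(iii)** *If $p,q$ have different supports $S,T$, then $\{p,q\}\cup(S\triangle T)$ is a circuit.* Say $S=123$ and $T=124$. Then $134p$, $134q$, $13pq$ and $14pq$ are bases. Since $134pq$ is not a circuit, $34pq$ is dependent, hence a circuit.

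Two elements $p,p'$ cannot have the same support $123$. Indeed, take $q$ with another support, say $124$. By (iii), the points $3,p,p'$ would lie in the two distinct planes spanned by $123$ and $34q$, and so be collinear. Consequently every plane has at most four points, and $n\in\{7,8\}$.

Label so that $p,q,r$ have supports $123,124,134$. By (iii), the sets $34pq$, $24pr$ and $23qr$ are circuits. Applying (iii) to $q,r$ and the basis $12p4$ shows that $1pqr$ is a circuit.

An eighth element $s$ would have support $234$, giving circuits $14ps$, $13qs$ and $12rs$. In image 1, the epipoles indexed by $2,3,4,s$ would then form a quadrangle with collinear diagonal points $p,q,r$. This is impossible in characteristic zero. So $n=7$.

The seven circuits

$$123p,\quad124q,\quad134r,\quad34pq,\quad24pr,\quad23qr,\quad1pqr$$

are the complements of the lines of a Fano plane. Any other quadruple shares three elements with one of them, and so is a basis, because planes have at most four points. Thus $M$ is the dual Fano matroid.

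### Step 4. The exceptional system

Each single-element contraction of the dual Fano matroid is the matroid of the six vertices of a complete quadrilateral. This configuration exists over $\mathbb Q$ and is projectively unique. So the epipoles are determined up to image coordinates.

Each pair $ij$ lies in exactly three planes of $M$. These give three lines through $e_i^j$ and three through $e_j^i$. Condition (T) holds precisely when each $F_{ij}$ matches these lines, and by (F2) this defines $F_{ij}$ uniquely up to scale.

So there is exactly one system with this matroid that satisfies (T), and it satisfies (S). It is incompatible: its centres would represent the dual Fano matroid, which is representable only in characteristic 2 [O]. This proves (a).

### Step 5. Proof of (b)

The centres lie in two distinct planes $\Pi,\Pi'$ through a line $\Lambda$ that contains at least two centres. At least two centres are off $\Lambda$.

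There are centres $c_a,c_b\in\Lambda$ and $c_k,c_l\notin\Lambda$ with no three collinear. This is clear if $\Lambda$ contains three centres. Suppose it contains only $c_a,c_b$ and no such $k,l$ exist. Then any two centres off $\Lambda$ are collinear with $c_a$ or with $c_b$. If two equivalence relations together relate all pairs, one of them does. So $n-1$ centres would be collinear, contrary to the hypothesis.

Choose $g\in\mathrm{PGL}_4$ that fixes $\Lambda$ pointwise, preserves $\Pi$ and $\Pi'$, and acts nontrivially on the pencil of planes through $\Lambda$. For every $j\ne a$ with $c_j\in\Lambda$, replace $F_{aj}$ by $\psi(P_ag,P_j)$. No epipole changes.

The affected triples inside $\Lambda$ are realized using the camera $P_ag$. The other affected triples are proper and still satisfy (T), because $g$ preserves $\Pi$ and $\Pi'$. So all triples are compatible.

On the views $a,b,k,l$, exactly one matrix has changed up to scale, namely $F_{ab}$. But in a compatible system the other five determine it, by (F1) and (F4). So the new system is incompatible. ∎

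## 4. Proof of Theorem 2

Identity (1) is built from classical epipolar transfer [HZ, §15.3]. A related condition on epipolar lines appears in [CR].

**Necessity.** Identity (1) says that its left side vanishes on the hypersurface $x^TF_{kl}y=0$ in $\mathbb P^2\times\mathbb P^2$. For a compatible system, the pairs $(x,y)=(P_kX,P_lX)$ with $X$ generic are dense in this hypersurface. Both $F_{ik}x$ and $F_{il}y$ annihilate $P_iX$, so their cross product is a multiple of $P_iX$. The same holds for $j$, and (1) follows from (F1).

**Sufficiency.** Let $123$ be proper, realized by $P_1,P_2,P_3$. For each pair $kl\subset123$, put

$$S_{kl}=\{k,l\}\cup\{i: kli\text{ is proper}\}.$$

By (F1), (F3) and (F4), each $i\in S_{kl}\setminus\{k,l\}$ has a camera $P_i$, unique up to scale, that realizes $F_{ki}$ and $F_{li}$ with $P_k$ and $P_l$.

Take two such views $i,j$. Their centres differ: otherwise $ijk$ and $ijl$ are flat, so $e_i^k=e_i^j=e_i^l$, although $kli$ is proper. For generic $X$, put $x=P_kX$ and $y=P_lX$. Then $F_{ik}x$ and $F_{il}y$ are distinct lines through $P_iX$, so their cross product is a nonzero multiple of $P_iX$. The same holds for $j$. By (1) and (F1), $F_{ij}\sim\psi(P_i,P_j)$.

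We therefore have a realization on each of $S_{12},S_{13},S_{23}$ that extends $P_1,P_2,P_3$. By (F4) they agree on overlaps. A view is missing from at most one of the three sets: for example, if $12i$ and $13i$ were both flat, then $e_1^2=e_1^3$. So every pair of views lies in a common set, and the system is compatible.

**Minimality of the degree.** Let $n=4$, and let $P_i$ delete the $i$-th coordinate. Label the standard basis of image $i$ by $\epsilon_j$, $j\neq i$. The fundamental matrices are, up to scale,

$$G_{ij}=\epsilon_k\otimes\epsilon_l-\epsilon_l\otimes\epsilon_k,\qquad (i,j,k,l)\text{ an even permutation}.$$

Theorem 1(b) gives an incompatible system $F'$ with the same epipoles and with compatible triples. Any five matrices of $F'$ belong to a compatible system, obtained by gluing two proper triples along their common pair.

The ideal of the compatible systems is multihomogeneous. So if it contains a polynomial of degree at most 6 that is nonzero at $F'$, it contains a nonzero polynomial that is linear in each of the six matrices. We exclude this by showing that the tensors $\bigotimes_{i<j}F_{ij}$ of compatible systems span $(K^3)^{\otimes12}$.

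Their span is stable under $\mathrm{GL}_3^4$. It therefore contains the weight component of $\bigotimes G_{ij}$ in which every image uses each basis vector once.

In a term of this component, let $\epsilon_{\sigma_i(j)}$ be the vector that $G_{ij}$ contributes to image $i$. Then $\sigma_i$ is a permutation of three indices without fixed points, so it is a 3-cycle. Moreover $\sigma_1$ determines the other $\sigma_i$. So there are exactly two terms: the product $v$ of all first summands, and the product of all second summands.

The component is thus $(1+\tau)v$, where $\tau$ cyclically permutes the three tensor factors of each image. Since $\tau^3=1$, the operator $1+\tau$ is invertible. It commutes with $\mathrm{GL}_3^4$, and the translates of $v$ span the whole space. Hence so do the translates of $(1+\tau)v$. ∎

## 5. Proof of Theorem 3

### Gram matrices

Give $W=\Lambda^2\mathbb C^4$ the symmetric form defined by the wedge product. In the basis $\epsilon_{23},\epsilon_{31},\epsilon_{12},\epsilon_{14},\epsilon_{24},\epsilon_{34}$ its matrix is $Q=\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$, and $\det Q=-1$. For a camera with rows $p_1,p_2,p_3$, put

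$$L(P)=[\,p_2\wedge p_3,\ p_3\wedge p_1,\ p_1\wedge p_2\,]\in\mathbb C^{6\times3}.$$

Laplace expansion gives $\psi(P,P')=L(P)^TQL(P')$.

The three-dimensional isotropic subspaces of $W$ form two families, which are exchanged by isometries of determinant $-1$. Every smaller isotropic subspace lies in a member of each family. Let $Z_\pm$ be the set of $6\times3$ matrices whose image lies in a member of the family $\pm$. Both sets are irreducible varieties of dimension 12. We label them so that the matrices $L(P)$ are the rank-three points of $Z_+$.

Thus $X_n$ is the closure of the image of the $O(W)$-stable variety

$$Y=Z_+^n\cup Z_-^n$$

under the Gram map $(L_1,\dots,L_n)\mapsto(L_i^TQL_j)_{i,j}$. We first find the ideal of $Y$, and then take invariants.

### The ideal of Y

For $U=[u_1,u_2,u_3]$ and $\xi=u_1\wedge u_2\wedge u_3$, put $g_\xi(L)=\det(L^TQU)$, and extend linearly to $\xi\in\Lambda^3W$. The Hodge star on $\Lambda^3W$ is defined by $g_{*\xi}(L)=\det[L,U]$. It satisfies $*^2=(-1)^9\det Q=1$.

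We have $g_{*\xi}=\pm g_\xi$ on $Z_\pm$. This is immediate at $L=\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$, and follows everywhere by applying $O(W)$ and taking closures.

Let $R$ be the quotient of $\mathbb C[L]$ by the entries of $L^TQL$. Let $\mathfrak a_\pm\subset R$ be generated by the $g_\xi$ with $*\xi=\pm\xi$. Then $\mathfrak a_\mp$ vanishes on $Z_\pm$, and $\mathfrak a_++\mathfrak a_-$ is generated by the maximal minors of $L$. The next lemma is known (see, for example, [HJPS]), and we include a proof.

**Lemma 5.** *The ring $R$ is reduced, and the ideal of $Z_\pm$ in $R$ is $\mathfrak a_\mp$.*

*Proof.* The six quadrics cut out $Z_+\cup Z_-$, which has codimension six. Their Jacobian has full rank wherever $L$ has rank three. A generically reduced complete intersection is reduced.

The ideal of $Z_+$ in $\mathbb C[L]$ and the ideal $\mathfrak a_-$ are stable under $\mathrm{GL}_3$ acting on columns. So it suffices to consider a highest weight vector $f$ vanishing on $Z_+$, say of weight $(\lambda_1,\lambda_2,\lambda_3)$. Such a vector is a linear combination of products of $\lambda_1-\lambda_2$ entries of the first column, $\lambda_2-\lambda_3$ minors of size two from the first two columns, and $\lambda_3$ maximal minors [GW].

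If $\lambda_3=0$, then $f$ depends only on two columns. It therefore vanishes on $Z_-$ too, and is zero in $R$. If $\lambda_3>0$, write $f=f_++f_-$ in $R$ with $f_\pm\in\mathfrak a_\pm$. Then $f_+$ vanishes on both components, so $f=f_-$. The case of $Z_-$ is symmetric. ∎

Since $\mathfrak a_+\cap\mathfrak a_-=0$, we can write $R=R_0\oplus\mathfrak a_+\oplus\mathfrak a_-$ as a vector space, and decompose $R^{\otimes n}$ accordingly. The ideal of $Z_\pm^n$ is the sum of the summands having a factor $\mathfrak a_\mp$. So the ideal of $Y$ is the sum of those having both a factor $\mathfrak a_+$ and a factor $\mathfrak a_-$.

It is therefore generated by the products $g_\xi(L_i)g_\eta(L_j)$ with $i<j$ and with $\xi,\eta$ in opposite eigenspaces of $*$. These products have the same span as the polynomials $g_\xi(L_i)g_\eta(L_j)-g_{*\xi}(L_i)g_{*\eta}(L_j)$ with $\xi,\eta$ arbitrary.

Using $\det Q=-1$, we conclude that $I(Y)$ is generated by the entries of the $L_i^TQL_i$ and by the coefficients of the 6-linear forms

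$$\Theta_{ij}(U,U')=\det\big([L_i,U]^TQ[L_j,U']\big)+\det(L_i^TQU)\det(L_j^TQU').$$

### Taking invariants

By the first and second fundamental theorems for the orthogonal group [GW], the $O(W)$-invariants of a collection of vectors are generated by their inner products. The relations among these are generated by the $7\times7$ minors of the Gram matrix. It remains to generate $I(Y)^{O(W)}$ as an ideal of the invariant ring.

Write an invariant $f\in I(Y)$ as a polynomial combination of the entries of the $L_i^TQL_i$, plus $\sum_{i<j}\Theta_{ij}(\Psi_{ij})$. Here each $\Psi_{ij}$ is a polynomial map from $(\mathbb C^{6\times3})^n$ to $W^{\otimes6}$. After applying the Reynolds operator, we may assume that the coefficients of the quadrics are invariant and the $\Psi_{ij}$ are equivariant.

Apply the first fundamental theorem with six additional vectors. It shows that $\Psi_{ij}$ is a combination, with invariant coefficients, of tensor products of columns of the $L_k$ and copies of the tensor $Q^{-1}$, placed in any order.

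Contracting two columns of $U$, or two of $U'$, with $Q^{-1}$ gives zero, because $\Theta_{ij}$ is alternating in them. So we need only contract $3-r$ columns of $U$ with $3-r$ columns of $U'$, and substitute columns of the $L_k$ for the rest.

For $6\times r$ matrices $U,U'$, put

$$D_r=\det\big([L_i,U]^TQ[L_j,U']\big),\qquad E_r=(-1)^r\det\begin{bmatrix}F_{ij}&L_i^TQU\\U'^TQL_j&0\end{bmatrix},$$

where $F_{ij}=L_i^TQL_j$. Then $\Theta_{ij}=D_3+E_3$.

Expanding $D_r$ along its last row and column shows that contracting the last columns of $U$ and $U'$ gives $(6-(r+2))D_{r-1}=(4-r)D_{r-1}$. For $E_r$, put $a_s=L_i^TQu_s$ and $b_s=L_j^TQu'_s$. Then

$$E_r=\frac1{(3-r)!}\sum_{\sigma,\pi\in S_3}\operatorname{sgn}(\sigma\pi)\prod_{s\le r}(a_sb_s^T)_{\sigma(s)\pi(s)}\prod_{s>r}(F_{ij})_{\sigma(s)\pi(s)}.$$

Contraction replaces $a_rb_r^T$ by $F_{ij}$, so it gives $(4-r)E_{r-1}$.

The contractions of $\Theta_{ij}$ are therefore nonzero multiples of $D_r+E_r$. Substituting the columns indexed by $A$ and $B$ for $U$ and $U'$ gives $\Phi_{ij}^{A,B}$. These polynomials lie in $I(Y)$, and the quadrics are the diagonal blocks of $\mathbf F$. This proves the generation statement.

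### All degrees occur

The cubics are $2\det F_{ij}$. For $d=4,\dots,7$ we give a point where all listed generators of degree below $d$ vanish, but one of degree $d$ does not. Unspecified blocks are zero. Note that $\Phi_{ij}^{A,B}$ vanishes unless block rows $i$ and $j$ both have rank three.

- **$d=4$.** Take $F_{12},F_{13},F_{23}$ generic of rank two. Modulo the cubics, the quartics say $F_{ki}\operatorname{adj}(F_{ji})F_{jl}=F_{kj}\operatorname{adj}(F_{ij})F_{il}$. This fails for $(i,j,k,l)=(1,2,3,3)$.
- **$d=5$.** Take $F_{12},F_{13},F_{14},F_{23},F_{24}$ generic of rank one. All adjugates vanish. If $A$ has one index from view 3 and one from view 4, then $\Phi_{12}^{A,A}=2E_2\neq0$.
- **$d=6$.** Take $F_{13}=F_{25}=\operatorname{diag}(1,1,0)$ and $F_{14}=F_{26}=\operatorname{diag}(0,0,1)$. Only the pair $12$ matters, and $F_{12}=0$ kills its generators with $r\le2$. If $A$ and $B$ index the nonzero columns of block rows 1 and 2, then $\Phi_{12}^{A,B}=\pm1$.
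- **$d=7$.** Take $F_{12}=F_{34}=\operatorname{diag}(1,1,0)$. No block row has rank three, and $\mathbf F$ has rank 8. ∎

**Remark.** The eigenvalue condition of [K+] is redundant without any genericity assumption. If a real $\mathbf F$ has rank 6 and a block row of rank 3, that block gives a three-dimensional isotropic subspace of the nondegenerate space $\mathbb R^{3n}/\ker\mathbf F$. So the signature is $(3,3)$.

## 6. Proof of Theorem 4

We encode arithmetic in the distances between colliding camera centres, in the spirit of the constructions of von Staudt and Mnëv. Over $\mathbb C$, the variety $V_n$ is also the Euclidean closure of the compatible systems.

### 6.1. Points and lines

A *configuration* consists of distinct points $c_a\in\mathbb C^3$ and affine lines $\ell_s$ containing none of them, $n$ objects in all. Its *pattern* consists of the directions $d_{ab}=[c_a-c_b]\in\mathbb P^2$ and the normals $\nu_{as}\in\mathbb P^2$ of the planes spanned by $c_a$ and $\ell_s$.

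Given any data $(d,\nu)$ of this format, define a point $F(d,\nu)\in(\mathbb P^8)^{\binom n2}$ by

$$F_{ab}=[d_{ab}]_\times,\qquad F_{as}=\nu_{as}\epsilon_1^T,\qquad F_{ss'}=\epsilon_1\epsilon_1^T.$$

Here $[d]_\times$ is the cross-product matrix and $\epsilon_1=(1,0,0)^T$.

**Lemma 6.** *Fix points $\bar c_a\in\mathbb C^3$, called sites, which may coincide but are not all collinear. Suppose $d_{ab}=[\bar c_a-\bar c_b]$ whenever $\bar c_a\ne\bar c_b$. Then $F(d,\nu)\in V_n$ if and only if $(d,\nu)$ is the limit of the patterns of a sequence of configurations with $c_a\to\bar c_a$.*

*Proof.* For sufficiency, since $V_n$ is closed, we need only treat the pattern of a configuration with pairwise skew lines. Put $P_a=[I\mid-c_a]$. Let $P_s$ be a generic camera whose last two rows define $\ell_s$. Multiply the first row of each $P_s$ by $\delta$ and let $\delta\to0$. Only the first column of $L(P_s)$ survives, and the fundamental matrices tend to $F(d,\nu)$.

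Conversely, take a sequence of cameras whose fundamental matrices tend to $F(d,\nu)$. Put $\bar P_a=[I\mid-\bar c_a]$, and let the sites $1,2,3$ be non-collinear.

A rank-two matrix near $F_{12}$ has the form $H_1^TF_{12}H_2$ with $H_1,H_2$ near $I$. So by (F1) we may assume $P_1\to\bar P_1$ and $P_2\to\bar P_2$. By (F4) and compactness of $\mathbb P^{11}$, we get $P_3\to\bar P_3$. In the same way every $P_a\to\bar P_a$, using a side of the triangle that misses $\bar c_a$.

Hence $P_a=H_a[I\mid-c_a]$ with $H_a\to I$ and $c_a\to\bar c_a$. Removing the $H_a$ does not change the limit. Let $\ell_s$ be the back-projected line of $\epsilon_1$ under $P_s$. Then $\psi(P_a,P_b)\sim[c_a-c_b]_\times$. The first column of $\psi(P_a,P_s)$ is eventually nonzero, and it is the normal of the plane spanned by $c_a$ and $\ell_s$. After slightly perturbing any lines at infinity, we obtain the required sequence. ∎

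### 6.2. Dipoles and links

We now prescribe sites and patterns. Write $s\simeq s'$ if $s/s'\to1$.

A *dipole* $D$ is a pair of points $x_D,x_D'$ with the same site and with prescribed direction $[v_D]$, for a fixed vector $v_D$. Along a sequence as in Lemma 6,

$$x_D'-x_D=s_D(v_D+o(1)).$$

We call the nonzero scalar $s_D\to0$ the *size* of $D$. It is determined up to $\simeq$.

A *link* consists of two lines $\ell_1,\ell_2$ attached to three dipoles $A,B,C$. The sites of the *ends* $A$ and $C$ are distinct. The line $\Lambda$ through them is the *axis*. It contains the site of $B$ and is parallel to none of $v_A,v_B,v_C$.

Choose affine coordinates $(\tau,\xi)\in\mathbb C\times\mathbb C^2$ with $\Lambda=\{\xi=0\}$ and with the end sites at $\tau=0$ and $\tau=1$. Let $\bar v_D$ be the $\xi$-component of $v_D$. For $D=A,B,C$ we will specify $w_D\in\mathbb C^2$, and then choose $u_D$ with $u_D,\,u_D+w_D\notin\mathbb C\bar v_D$.

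All planes prescribed for $\ell_1$ and $\ell_2$ contain $\Lambda$. For a point whose site is off $\Lambda$, we prescribe the plane through that site. For the dipole points, we prescribe the planes with the following $\xi$-directions.

| | $x_D$ | $x_D'$ |
|---|---|---|
| $\ell_1$ | $u_D$ | $u_D-\bar v_D$ |
| $\ell_2$ | $u_D+w_D$ | $u_D+w_D-\bar v_D$ |

**What a link forces.** Take a sequence as in Lemma 6. The two planes in each row are distinct, so $\ell_k\to\Lambda$. Thus $\ell_k$ is the graph of an affine function $f_k(\tau)$, and $f_k\to0$.

Define the *offset* of a point $x$ by $\mu_k(x)=f_k(\tau(x))-\xi(x)$. The plane through $x$ and $\ell_k$ has the prescribed limit exactly when the direction of $\mu_k(x)$ does. We have

$$\mu_k(x_D)-\mu_k(x_D')=s_D(\bar v_D+o(1)).$$

The two limiting directions in each row are independent. It follows that

$$\mu_1(x_D)=s_D(u_D+o(1)),\qquad \mu_2(x_D)=s_D(u_D+w_D+o(1)).$$

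Define $\theta$ by $\tau(x_B)=(1-\theta)\tau(x_A)+\theta\,\tau(x_C)$. Since $f_2-f_1$ is affine,

$$s_B(w_B+o(1))=(1-\theta)\,s_A(w_A+o(1))+\theta\, s_C(w_C+o(1)). \tag{2}$$

**How to realize a link.** Conversely, suppose the dipoles $A$ and $C$ are already given. Suppose $\theta$ tends to the $\tau$-coordinate of the site of $B$, that $s_B\to0$ is nonzero, and that

$$(1-\theta)s_Aw_A+\theta s_Cw_C=s_B(w_B+o(1)).$$

Draw $\ell_1$ and $\ell_2$ so that $\mu_1(x_D)=s_Du_D$ and $\mu_2(x_D)=s_D(u_D+w_D)$ for $D=A,C$. Place $x_B$ at the $\tau$-coordinate given by $\theta$, with $\mu_1(x_B)=s_Bu_B$. Put $x_B'=x_B+s_Bv_B$. Then all planes in the table have the prescribed limits.

**Three types of link.** Fix a basis $\alpha,\beta$ of $\mathbb C^2$ with $\alpha=\bar v_A$.

- *Ratio link*, with parameter $\rho\neq0$. The site of $B$ is the midpoint, and $(w_A,w_B,w_C)=(2\rho\alpha,\ \alpha+\beta,\ 2\beta)$. Then (2) gives $s_C\simeq s_B\simeq\rho s_A$. A ratio link with $\rho=1$ is called a *wire*.
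- *Sum link.* The site of $B$ is the midpoint, and $(w_A,w_B,w_C)=(2\alpha,\alpha,2\alpha)$. Then $s_B=s_A+s_C+o(|s_A|+|s_C|)$.
- *Product link.* The dipoles $A$ and $B$ have the same site. The four directions from a point of $A$ to a point of $B$ are prescribed to be that of $\Lambda$. So $E=(x_A,x_B)$ is a further dipole, with $v_E=(1,0)$ and $s_E\simeq\theta\to0$. Take $(w_A,w_B,w_C)=(\alpha,\ \alpha+\beta,\ \beta)$. Then (2) gives $s_A\simeq s_B\simeq s_Es_C$.

Because $\alpha=\bar v_A$, the vectors $u_D$ of a ratio link can be chosen independently of $\rho$. Its prescribed normals are then represented by affine-linear functions of $\rho$.

### 6.3. Encoding equations

Let $\Sigma$ be a set of equations in at least three unknowns, each of one of the forms

$$z_j=\rho z_i,\qquad z_i+z_j=z_k,\qquad z_iz_j=z_kz_l.$$

In the first form we require $i\ne j$ and $\rho\neq0$, and allow at most one equation per pair of unknowns. Take a dipole $Z_i$ for each unknown, and encode the equations as follows.

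- For $z_j=\rho z_i$, use a ratio link with ends $A=Z_i$ and $C=Z_j$. Every ratio link has its own new dipole $B$, so it adds 4 views.
- For $z_i+z_j=z_k$, use a sum link with new dipoles. Wire its dipoles $A,C,B$ to $Z_i,Z_j,Z_k$.
- For $z_iz_j=z_kz_l$, use two product links with new dipoles. Wire $E,C$ of the first to $Z_i,Z_j$, and $E,C$ of the second to $Z_k,Z_l$. Wire the two dipoles $A$ to each other. This adds $2\cdot8+5\cdot4=36$ views.

Choose the sites of the $Z_i$, and the end sites of the sum and product links, generically. All other sites are midpoints, and no two links have the same pair of end sites. So each axis contains only the sites of its own link, and the only shared sites of dipoles are those built into product links. Choose the vectors $v_D$, other than the $v_E$, parallel to no axis. Each $v_E$ is automatically transversal to the axis of its wire.

A few planes remain to be prescribed, for the two wires that end at the shared site of a product link. For the wire attached to $E$, give $x_A'$ the same planes as $x_A$, and give $x_B'$ the same planes as $x_B$. For the wire attached to $A$, give $x_B$ and $x_B'$ the plane spanned by the two axes.

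Directions between points with different sites are as in Lemma 6. This completes the pattern, and defines a point $F(\Sigma)$.

**Lemma 7.** *If $\Sigma$ has a solution with all $z_i\ne0$, then $F(\Sigma)\in V_n$. If $F(\Sigma)\in V_n$, there is a sequence of nonzero values of the unknowns that satisfies the equations of $\Sigma$ in the sense*

$$z_j\simeq\rho z_i,\qquad z_k=z_i+z_j+o(|z_i|+|z_j|),\qquad z_iz_j\simeq z_kz_l.$$

*Proof.* For the second statement, apply Lemma 6 and let $z_i$ be the size of $Z_i$.

For the first, let $t\to0$. Give $Z_i$ size $tz_i$. Realize the sum and product links next, with $x_A$ and $x_C$ exactly at their sites. For a sum link use $\theta=\frac12$ and $(s_A,s_C,s_B)=(tz_i,tz_j,tz_k)$. For a product link representing $z_iz_j$, use

$$\theta=tz_i,\qquad s_C=tz_j,\qquad s_A=s_B=t^2z_iz_j.$$

Then $x_B-x_A=tz_iv_E+O(t^2)$, so the four directions between $A$ and $B$ are correct. Finally realize the ratio links. This is possible because their ends have sizes in the required ratios, and their middle dipoles are used nowhere else.

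It remains to check the additional planes at a product link. For the wire attached to $E$, the offsets of $x_A$ and $x_B$ have exact order $t$, while $x_A'-x_A$ and $x_B'-x_B$ are $O(t^2)$. For the wire attached to $A$, the offsets of $x_A$ are $O(t^2)$, while $x_B$ and $x_B'$ are displaced from $x_A$ by $tz_iv_E+O(t^2)$. In both cases the limits are the prescribed ones. Now apply Lemma 6. ∎

Lemma 7 remains true if we add further single points at generic sites.

### 6.4. The three statements

**Proof of (b).** For $a,b\ne0$ and $m\ge1$, let $\Sigma_{a,b}$ be

$$z_1=az_0,\qquad z_{k+1}z_0=z_k^2\quad(1\le k\le m),\qquad z_{m+1}=bz_0.$$

This uses $2(m+2)+36m+8=38m+12$ views. Take $m=\lfloor(n-12)/38\rfloor$, and add single points to reach $n$ views. By Lemma 7,

$$F(\Sigma_{a,b})\in V_n\iff b=a^{2^m}.$$

The entries of $F(\Sigma_{a,b})$ are affine-linear in $(a,b)$. So each defining polynomial of $V_n$ restricts to a polynomial in $a,b$ of no larger degree, and this restriction is divisible by $b-a^{2^m}$. At least one restriction is nonzero, and it has degree at least $2^m$.

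**Proof of (c).** We reduce from PARTITION [GJ]: given positive integers $a_1,\dots,a_m$, decide whether $\sum\pm a_i=0$ for some choice of signs. Put $N=1+\sum a_i$, and let $\Sigma$ be

$$z_i^2=z_0^2,\quad y_i=a_iz_i,\quad r_{i-1}+y_i=r_i\quad(1\le i\le m),\qquad r_0=Nz_0,\quad r_m=Nz_0.$$

A solution of the instance gives a solution of $\Sigma$ with $z_0=1$ and no zero coordinate. Conversely, take a sequence as in Lemma 7, divide by $z_0$, and pass to a subsequence on which each $z_i/z_0$ tends to $1$ or $-1$. In the limit, $N+\sum\pm a_i=N$. So $F(\Sigma)\in V_n$ exactly when the instance is solvable.

The genericity requirements on the sites are ensured by the nonvanishing of polynomially many explicit nonzero polynomials of degree at most two. They can be met by choosing small integer coordinates one at a time. Each freely chosen $v_D$ and $u_D$ need only avoid polynomially many lines. So a rational $F(\Sigma)$ can be computed in polynomial time.

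**Proof of (a).** Let $\Sigma$ be the cycle

$$z_2=2z_1,\quad\dots,\quad z_m=2z_{m-1},\quad z_1=2z_m,$$

with the vectors $u_B$ chosen generically. It uses $6m$ views. Since $2^m\ne1$, Lemma 7 gives $F(\Sigma)\notin V_{6m}$.

Now delete one view. By cyclic relabelling, it belongs to $Z_1$ or is one of the four views added by the link from $Z_m$ to $Z_1$. Give $Z_i$ size $2^it$, which allows all the other links to be realized. There are three cases.

1. *A line of the last link is deleted.* Draw the other line with its required offsets at $A$ and $C$. Place $B$, with size $t$, at its required offset from that line. No relation between the sizes is needed.
2. *A point of the middle dipole $B$ is deleted.* Draw both lines with their required offsets at $A$ and $C$. Then $(f_2-f_1)(\frac12)=th$, where $h=2^{m+1}\alpha+2\beta$. Let $p_1,p_2$ be the directions prescribed for the remaining point of $B$. As $u_B$ is generic, $p_1,p_2,h$ are pairwise independent. So $h=\kappa_2p_2-\kappa_1p_1$ with $\kappa_1\kappa_2\ne0$. Place the point at $\tau=\frac12$ with $\mu_1=t\kappa_1p_1$. Then $\mu_2=t\kappa_2p_2$.
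3. *A point of $Z_1$ is deleted.* Keep the other point at its site. Complete it to a dipole of size $2t$ when realizing the link to $Z_2$, and to a dipole of size $2^{m+1}t$ when realizing the link from $Z_m$. Then discard the two auxiliary points.

In each case Lemma 6 shows that the restriction lies in $V_{6m-1}$. ∎

All test points in this section can be taken real, so Theorem 4 also holds for the real Zariski closure considered in [BR].

## References

- [BR] M. Bråtelund, F. Rydell, *Compatibility of fundamental matrices for complete viewing graphs*, ICCV 2023, 3328–3336; arXiv:2303.10658.
- [CR] E. Connelly, F. Rydell, *Geometric interpretations of compatibility for fundamental matrices*, arXiv:2402.00495.
- [DKLP] T. Duff, V. Korotynskiy, A. Leykin, T. Pajdla, *Multiprojective geometry of compatible triples of fundamental and essential matrices*, arXiv:2602.23450 (2026).
- [GJ] M. Garey, D. Johnson, *Computers and Intractability*, Freeman, 1979.
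- [GW] R. Goodman, N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.
- [HJPS] M. Hochster, J. Jeffries, V. Pandey, A. K. Singh, *When are the natural embeddings of classical invariant rings pure?*, Forum Math. Sigma 11 (2023).
- [HZ] R. Hartley, A. Zisserman, *Multiple View Geometry in Computer Vision*, 2nd ed., Cambridge University Press, 2004.
- [K+] Y. Kasten, A. Geifman, M. Galun, R. Basri, *GPSfM: Global projective SFM using algebraic constraints on multi-view fundamental matrices*, CVPR 2019; arXiv:1812.00426.
- [ML] B. Maia, M. Lemos, *Matroids having small circumference*, Combin. Probab. Comput. 10 (2001).
- [O] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
- [S+] S. Sengupta et al., *A new rank constraint on multi-view fundamental matrices, and its application to camera location recovery*, CVPR 2017; arXiv:1702.03023.
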